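\documentclass[reqno]{amsart}
\usepackage[scale=0.75, centering, headheight=14pt]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[citecolor=blue,colorlinks]{hyperref}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\eps{\varepsilon}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\T{\mathbb T}
\def\cR{\mathcal R}
\DeclareMathOperator{\diver}{div}

\title[Endpoint time regularity for Euler]{Endpoint time regularity and gain of integrability for rough solutions of the incompressible Euler equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

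\begin{document}

\begin{abstract}
For solutions of the Euler equations of class $L^a_tB^\theta_{b,\infty}$, $0<\theta<1$, we prove that the pressure has Besov regularity of order exactly $2\theta$ in time. This removes the $\eps$-loss from the theorems of Isett \cite{Is} (H\"older spaces) and of Colombo, De Rosa and Forcella \cite{CDF} (Besov spaces), and it requires less integrability than the latter. The range of exponents comes from a gain of integrability of the velocity. Examples show that this range is optimal, up to its boundary, in three dimensions for small $\theta$, and in even dimensions for all $\theta$ when $a=\infty$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\T^d=\R^d/\Z^d$, $d\ge2$, and $T<\infty$. We study distributional solutions of the incompressible Euler equations
\begin{equation}\label{E}
\left\{\begin{array}{l}
\partial_t u+\diver(u\otimes u)+\nabla p=0\\
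\diver u=0
\end{array}\right.\qquad\text{in }(0,T)\times\T^d,
\end{equation}
with the pressure $p$ normalized to have zero spatial mean.

In the theory of turbulence one prescribes the size of the spatial increments of $u$, which amounts to a Besov bound, and it is natural to ask what follows for the increments in time. Isett \cite{Is} proved that a solution in $L^\infty_tC^\theta_x$ satisfies $u\in C^\theta_{t,x}$ and $p\in L^\infty_tC^{2\theta}_x\cap C^{2\theta-\eps}_{t,x}$ for all $\eps>0$ (if $\theta\neq1/2$). Another proof is given in \cite{CD}, and a viscous version of the velocity estimate in \cite{Ch}. Colombo, De Rosa and Forcella \cite[Theorem 1.1]{CDF} treated solutions in $L^a_tB^\theta_{b,\infty}(\T^3)$. For $s\in[1,\infty]$ and $r\in(1,\infty)$ they obtained the following.
\[
\begin{array}{c|c|l}
(a,b)&\theta&\text{conclusion}\\ \hline
(2s,2r)&\text{any}&u\in B^\theta_{s,\infty}(L^r),\quad p\in L^s(B^{2\theta}_{r,\infty})\\
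(3s,4r)&>1/2&p\in B^{\alpha}_{s,\infty}(B^{2\theta-\alpha}_{r,\infty}),\quad 0<\alpha\le 2\theta-1\\
(3s,3r)&>1/2&p\in W^{1,s}(B^{2\theta-1}_{r,\infty})\\
(3s,3r)&\le1/2&p\in B^{2\theta-\eps}_{s,\infty}(L^r)\\
(6s,6r)&>1/2&\partial_tp\in B^{2\theta-1-\eps}_{s,\infty}(L^r)
\end{array}
\]
In space, the double regularity of $p$ is known without loss for all $1\le r\le\infty$ \cite{LZ}, and for H\"older solutions also in bounded domains \cite{DLS}. In time, to our knowledge, the results above are the best available.

The theorem below reaches the exponent $2\theta$ and enlarges the range of $(s,r)$. Throughout the paper
\[
\theta\in(0,1),\qquad a,b\in[2,\infty],\qquad s\in[1,\infty],\qquad r\in(1,\infty].
\]

\begin{definition}\label{d:adm}
Given $(X,Y)\in\R^2$, set $m=\frac{1-Y}{1-1/a}$. The pair $(X,Y)$ is \emph{admissible} if $X,Y\ge0$,
\begin{align}
X&>\tfrac1b-\tfrac\theta d,\label{A1}\\
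(1-\theta)m&\le1,\label{A2}\\
\big(1-\theta+\tfrac db\big)m&\le1+dX,\label{A3}
\end{align}
and equality holds in at most one of \eqref{A2}, \eqref{A3}, and in neither of them if $Y=0$.
\end{definition}

If $Y\ge1/a$, then $m\le1$ and \eqref{A1} implies that \eqref{A2} and \eqref{A3} hold strictly. In particular $(1/b,1/a)$ is always admissible. We write $f_1=u$, $f_2=p$, and to $n\in\{1,2\}$ and $0<\alpha\le n\theta$ we associate the pair
\begin{equation}\label{XY}
X=\frac1\alpha\Big(\frac1r-\frac nb\Big),\qquad Y=\frac1\alpha\Big(\frac1s-\frac na\Big).
\end{equation}
Finally, we let $E^0_r=L^r(\T^d)$ and $E^\sigma_r=B^\sigma_{r,1}(\T^d)$ for $\sigma>0$. The function spaces are defined in Section \ref{sec:tool}.

\begin{theorem}\label{t:main}
Let $(u,p)$ solve \eqref{E} with $u\in L^a((0,T);B^\theta_{b,\infty}(\T^d))$. Let $n\in\{1,2\}$, $0<\alpha\le n\theta$, and assume that the pair \eqref{XY} is admissible.
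\begin{itemize}
\item[$(i)$] If $n=2$, then $p\in B^\alpha_{s,\infty}((0,T);E^{2\theta-\alpha}_r)$.
\item[$(ii)$] If $n=2$ and $\alpha=1<2\theta$, then also $p\in W^{1,s}((0,T);B^{2\theta-1}_{r,\infty}(\T^d))$.
\item[$(iii)$] If $n=1$, and if $\alpha<1/2$ or $b>3$ or $X<1-1/b$, then $u\in B^\alpha_{s,\infty}((0,T);E^{\theta-\alpha}_r)$.
\end{itemize}
\end{theorem}

The single choice $(X,Y)=(1/b,1/a)$, that is $a=(n+\alpha)s$ and $b=(n+\alpha)r$, already contains all the statements on time regularity in the table. We single out three consequences for $\alpha=2\theta$.

\begin{corollary}\label{c:main}
Let $(u,p)$ solve \eqref{E}.
\begin{itemize}
\item[$(i)$] If $u\in L^{(2+2\theta)s}((0,T);B^\theta_{(2+2\theta)r,\infty}(\T^d))$, then $p\in B^{2\theta}_{s,\infty}((0,T);L^r(\T^d))$.
\item[$(ii)$] If $u\in L^\infty((0,T);C^\theta(\T^d))$ and $\theta\ne1/2$, then $p\in C^{2\theta}([0,T]\times\T^d)$. If $\theta=1/2$, then $p$ is in the Zygmund class in time, uniformly in space.
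\item[$(iii)$] If $2\theta>\frac dr+\frac1s$ and $u\in L^{2s}((0,T);B^\theta_{2r,\infty}(\T^d))$, then $u$ is bounded and $p\in B^{2\theta}_{s,\infty}((0,T);L^r(\T^d))$. If instead $d=3$, $\theta<1/3$ and $2\theta\le\frac3r+\frac1s$, this conclusion on $p$ fails for some solution in the same class.
\end{itemize}
\end{corollary}

The exponent $2\theta$ cannot be increased (Remark \ref{r:holder}). The next theorem concerns the necessity of the conditions in Definition \ref{d:adm}.

\begin{theorem}\label{t:sharp}
Let $n\in\{1,2\}$, $0<\alpha\le n\theta$, and let $(X,Y)$ be given by \eqref{XY}. In each of the following cases there is a solution $u\in L^a((0,T);B^\theta_{b,\infty}(\T^d))$ of \eqref{E} such that $f_n\notin B^\alpha_{s,\infty}((0,T);E_r^{n\theta-\alpha})$:
\begin{itemize}
\item[$(i)$] $d=3$, $\theta<1/3$, and one of the conditions $Y\ge0$, \eqref{A2}, \eqref{A3} fails;
\item[$(ii)$] $X<0$, and $d$ is even or $d=3$;
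\item[$(iii)$] $X<\frac1b-\frac\theta d$, and either $d$ is even, or $d=3$ and $\theta<1/5$;
\item[$(iv)$] $d=3$, $\theta<1/3$, $X=Y=0$, and \eqref{A3} is an equality;
\item[$(v)$] $d$ is even, $\alpha=n\theta$, and $X=\frac1b-\frac\theta d>0$.
\end{itemize}
\end{theorem}

Thus on $\T^3$ the regularity in Theorem \ref{t:main} fails everywhere outside the closure of the admissible set if $\theta<1/5$. The same is true for $\theta<1/3$ in the half plane $Y\le1/a$, where $X<\frac1b-\frac\theta d$ violates \eqref{A3}. If $d$ is even, $a=\infty$ and $\theta b\neq d$, then for every $\theta\in(0,1)$ admissibility is necessary and sufficient for all solutions to have $p\in B^{2\theta}_{s,\infty}(L^r)$. The cases that we do not decide are listed in Remark \ref{r:open}.

The proof of Theorem \ref{t:main} has two parts. Since small eddies are swept by the flow, $\alpha$ time derivatives cost $\alpha$ space derivatives and a factor $|u|^\alpha$. Section \ref{sec:euler} turns this into an estimate, which essentially reduces the theorem to the bound $u\in L^{1/Y}_tL^{1/X}_x$. This bound is proved in Section \ref{sec:gain}. For $Y<1/a$ it is not an embedding: it uses the equations, through the fact that an eddy cannot appear or disappear in less than its turnover time.

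Several tools are borrowed. The dyadic decomposition of the pressure is that of \cite{Is,LZ}, the commutator identity is due to Constantin, E and Titi \cite{CET}, and the idea of following each dyadic piece along the coarse scale flow is Isett's \cite{Is}. The three dimensional examples are assembled from solutions constructed in \cite{EPP,Ga,IO}.

\section{Notation and preliminary estimates}\label{sec:tool}

We write $\|\cdot\|_q$ for the norm of $L^q(\T^d)$, with $1/0=\infty$, and $L^{q,\infty}$ for weak $L^q$, with $L^{\infty,\infty}=L^\infty$. Fix a radial $\chi_0\in C_c^\infty(B_1)$ equal to $1$ on $B_{1/2}$. For $j\ge0$ let $S_j$ be the Fourier multiplier $\chi_0(2^{-j}\xi)$, let $S_{-1}=0$, and set $P_j=S_j-S_{j-1}$ and $u_j=P_ju$. Then $P_0f$ is the mean of $f$, and for $j\ge1$ the spectrum of $P_jf$ lies in $\{2^{j-2}<|\xi|<2^j\}$. The Besov norms are
\[
\|f\|_{B^\sigma_{q,\infty}}=\sup_{j\ge0}2^{j\sigma}\|P_jf\|_q,\qquad \|f\|_{B^\sigma_{q,1}}=\sum_{j\ge0}2^{j\sigma}\|P_jf\|_q .
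\]
We use the following classical facts, see \cite[Chapter 3]{ST}. For $0<\sigma<1$ and $q\geq1$, the first norm is equivalent to $\|f\|_q+\sup_z|z|^{-\sigma}\|f(\cdot-z)-f\|_q$. A multiplier which is smooth and homogeneous of degree $\kappa$ acts on functions with spectrum in $\{|\xi|\sim2^j\}$ as the convolution with a kernel of $L^1$ norm at most $C2^{j\kappa}$. If $f$ has spectrum in $\{|\xi|\le2^j\}$, then
\begin{equation}\label{bern}
\|f\|_{q_2}\le C2^{jd(1/q_1-1/q_2)_+}\|f\|_{q_1},\qquad 0<q_1,q_2\le\infty .
\end{equation}

Time increments are denoted by $D_hf(t)=f(t+h)-f(t)$. For a Banach space $E$ and $0<\alpha<2$, the space $B^\alpha_{s,\infty}((0,T);E)$ consists of the $f\in L^s((0,T);E)$ such that
\begin{equation}\label{semi}
\sup_{0<h<T/2}h^{-\alpha}\|D_h^2f\|_{L^s((0,T-2h);E)}<\infty .
\end{equation}
As is well known, for $\alpha<1$ one may replace $D_h^2$ by $D_h$, and for $\alpha>1$ the condition is equivalent to $\partial_tf\in B^{\alpha-1}_{s,\infty}((0,T);E)$. We will also use the elementary inequality
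\begin{equation}\label{sum}
\sum_{j\in\Z}\min\{2^{j\eps}A,\,2^{-j\eps}B\}\le C_\eps\sqrt{AB},\qquad A,B\ge0,\ \eps>0 .
\end{equation}

Until the end of Section \ref{sec:euler}, $u$ is a solution of \eqref{E} such that
\[
N(t)=\|u(t)\|_{B^\theta_{b,\infty}}\in L^a(0,T).
\]
Constants may depend on the exponents, on $T$ and on $\|N\|_{L^a}$, but not on $t$, $h$ or the dyadic indices. Estimates at a fixed time are meant for almost every time. Since $u\in L^2_{t,x}$, each $u_j$ is a trigonometric polynomial whose coefficients are absolutely continuous on $[0,T]$.

Let $\cR=(-\Delta)^{-1}\diver\diver$, so that $p=\cR(u\otimes u)$. Since $\diver\diver(u_i\otimes u_j)=\diver(u_j\cdot\nabla u_i)$,
\begin{equation}\label{dec}
p=\sum_{j\ge0}(L_j+\cR H_j),\qquad L_j=2\sum_{i\le j-4}(-\Delta)^{-1}\diver(u_j\cdot\nabla u_i),\qquad H_j=\sum_{|i-j|\le3}u_i\otimes u_j .
\end{equation}
The products in $L_j$ have spectrum in $\{2^{j-3}\le|\xi|\le2^{j+1}\}$, where $(-\Delta)^{-1}\diver$ gains a factor $2^{-j}$. As $\sum_{i\le j}2^{i(1-\theta)}\le C2^{j(1-\theta)}$, we get $\|L_j\|_{b/2}+\|H_j\|_{b/2}\le C2^{-2j\theta}N^2$. Moreover $P_kL_j=P_kH_j=0$ for $k\ge j+6$, and the operators $P_k\cR$ are uniformly bounded on every $L^q$, $1\le q\le\infty$. This gives the known spatial estimate
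\begin{equation}\label{pspace}
\|P_kp(t)\|_{b/2}\le C2^{-2k\theta}N(t)^2 .
\end{equation}

Let $\Phi^j_{t,t'}$ be the flow of $S_ju$ from time $t$ to time $t'$. It preserves the Lebesgue measure. The next lemma is a Besov form of an estimate of \cite{Is}.

\begin{lemma}\label{l:flow}
If $|i-j|\le3$, then
\[
\|u_i(t')\circ\Phi^j_{t,t'}-u_i(t)\|_{b/2}\le C2^{j(1-2\theta)}\Big|\int_t^{t'}N^2\,d\tau\Big| .
\]
\end{lemma}

\begin{proof}
Let $K_i$ be the kernel of $P_i$ on $\R^d$ and $\delta_zu=u(\cdot-z)-u$. Since $\diver u=0$ and $\int\nabla K_i=0$,
\[
\int_{\R^d}(\nabla K_i(z)\cdot\delta_zu)\,\delta_zu\,dz=P_i\diver(u\otimes u)-u\cdot\nabla u_i .
\]
Hence, by \eqref{E},
\[
\partial_tu_i+S_ju\cdot\nabla u_i=-\nabla P_ip-\int_{\R^d}(\nabla K_i(z)\cdot\delta_zu)\,\delta_zu\,dz-(u-S_ju)\cdot\nabla u_i .
\]
Each term on the right has $L^{b/2}$ norm at most $C2^{j(1-2\theta)}N^2$. For the first this is \eqref{pspace}, for the second we use $\|\delta_zu\|_b\le C|z|^\theta N$, and for the third $\|u-S_ju\|_b\le C2^{-j\theta}N$. We conclude by integrating along the flow.
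\end{proof}

\section{Gain of integrability}\label{sec:gain}

In this section we trade the spatial regularity of $u$ for integrability in time. The main step is a bound which holds uniformly in time.

\begin{lemma}\label{l:trace}
Let $m_0=(1-1/a)^{-1}\in[1,2]$. For all $j\ge0$ and $t\in(0,T)$,
\[
\|2^ju_j(t)\|_{L^{b/m_0,\infty}}\le C2^{j(1-\theta)m_0}.
\]
\end{lemma}

\begin{proof}
For $\lambda>0$ let $G=\{x:|2^ju_j(t,x)|>2\lambda\}$. It suffices to show that
\begin{equation}\label{level}
\lambda^{1-1/a}\|\mathbf 1_G\|_b\le C2^{j(1-\theta)}
\end{equation}
and to raise this to the power $m_0$. For $\lambda\le1/T$ the bound is trivial. Otherwise let $I\subset[0,T]$ be an interval of length $1/\lambda$ containing $t$. For $t'\in I$ set $v=u_j(t')\circ\Phi^j_{t,t'}$. At each point of $G$, one of $2^j|v|$ and $2^j|v-u_j(t)|$ exceeds $\lambda$, so
\[
\lambda^2\mathbf 1_G\le 2^{2j}|v|^2+\lambda2^j|v-u_j(t)| .
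\]
Taking the $L^{b/2}$ norm and using Lemma \ref{l:flow}, we find
\[
\lambda^2\|\mathbf 1_G\|_b^2\le C2^{2j(1-\theta)}\Big(N(t')^2+\frac1{|I|}\int_IN^2\,d\tau\Big).
\]
We average over $t'\in I$. Since $|I|^{-1}\int_IN^2\le\lambda^{2/a}\|N\|_{L^a}^2$, this gives \eqref{level}.
\end{proof}

\begin{prop}\label{p:gain}
Let $(X,Y)$ be admissible, with $X\le1$ and $Y\le1/a$. Then $u\in L^{1/Y}((0,T);L^{1/X}(\T^d))$. If both \eqref{A2} and \eqref{A3} are strict, then $u\in L^{1/Y}((0,T);B^\delta_{1/X,\infty}(\T^d))$ for some $\delta\in(0,1)$.
\end{prop}

\begin{proof}
Set
\[
g(Y)=(1-\theta)m-1+d\Big(\frac mb-X\Big)_+=\max\Big\{(1-\theta)m-1,\ \Big(1-\theta+\frac db\Big)m-1-dX\Big\}.
\]
Suppose first that $0<Y\le1/a$. We have $m=aY+(1-aY)m_0$. Interpolating between $\|2^ju_j\|_b\le2^{j(1-\theta)}N$ and Lemma \ref{l:trace}, we obtain
\[
\|2^ju_j(t)\|_{b/m}\le C2^{j(1-\theta)m}N(t)^{aY}.
\]
We get the strong norm on the left because, unless $Y=1/a$ or $b=\infty$, the exponent $b/m$ lies strictly between $b/m_0$ and $b$. By \eqref{bern},
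\begin{equation}\label{ujg}
\|u_j(t)\|_{1/X}\le C2^{jg(Y)}N(t)^{aY},\qquad 0<Y\le1/a .
\end{equation}
Since $N^{aY}\in L^{1/Y}$, this proves both claims if $g(Y)<0$. If $g(Y)=0$, then $Y<1/a$ and exactly one of \eqref{A2}, \eqref{A3} is an equality. So $g$ is affine near $Y$, with slope $-\kappa<0$. We use \eqref{ujg} at $Y\pm\eps$ and then \eqref{sum}:
\[
\|u(t)\|_{1/X}\le C\sum_j\min\big\{2^{j\kappa\eps}N(t)^{a(Y-\eps)},\,2^{-j\kappa\eps}N(t)^{a(Y+\eps)}\big\}\le CN(t)^{aY}.
\]

If $Y=0$, then $m=m_0$ and $g(0)<0$. Lemma \ref{l:trace} gives $\|2^ju_j(t)\|_q\le C2^{j(1-\theta)m_0}$ for every $0<q<b/m_0$. Taking $1/q$ close to $m_0/b$ in \eqref{bern}, we get $\|u_j(t)\|_{1/X}\le C2^{jg(0)/2}$, which proves both claims.
\end{proof}

\section{Time regularity of the velocity and of the pressure}\label{sec:euler}

For a function $F\ge0$ on $(0,T)$ and $0<t<T-2h$, we set
\[
F_h(t)=F(t)+F(t+h)+F(t+2h)+\Big(\frac1h\int_t^{t+2h}F^2\,d\tau\Big)^{1/2}.
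\]
By Jensen's inequality,
\begin{equation}\label{avg}
\|F_h\|_{L^q(0,T-2h)}\le5\|F\|_{L^q(0,T)},\qquad 2\le q\le\infty .
\end{equation}
We first estimate the increments of a single dyadic piece. The quantities $N_h$ and $V_h$ are always evaluated at the time $t$.

\begin{lemma}\label{l:uj}
Let $X\in[0,1]$ and let $V\in L^2(0,T)$ satisfy $\|u(t)\|_{1/X}\le CV(t)$. Let $0\le\beta<1+\theta$ be such that $1/q_\beta:=1/b+\beta X\le1$. If $\beta>1/2$, assume also that $1/b+X\le1$. Then
\begin{equation}\label{uj}
\|D_h^2u_j(t)\|_{q_\beta}\le C2^{-j\theta}N_h\,(2^jhV_h)^\beta .
\end{equation}
If $\beta\le1$, the same bound holds for $D_hu_j(t)$ and $D_hu_j(t+h)$.
\end{lemma}

\begin{proof}
For $\beta\le1$ we only estimate $D_hu_j(t)$. The argument for $D_hu_j(t+h)$ is identical, and $D_h^2u_j(t)$ is the difference of the two.

\smallskip
\noindent{\it Case $\beta\le1/2$.} Let $\Phi=\Phi^j_{t,t+h}$, regarded as a map of $\R^d$, and $v=u_j(t+h)$. We split
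\[
D_hu_j(t)=(v-v\circ\Phi)+e,\qquad e=v\circ\Phi-u_j(t).
\]
By H\"older's inequality and Lemma \ref{l:flow},
\[
\|e\|_{q_\beta}\le\|e\|_{b/2}^\beta\|e\|_b^{1-2\beta}\|e\|_{1/X}^\beta\le C\big(h2^{j(1-2\theta)}N_h^2\big)^\beta\big(2^{-j\theta}N_h\big)^{1-2\beta}V_h^\beta,
\]
which is the required bound. The displacement $Z(x)=\Phi(x)-x$ satisfies $\|Z\|_{1/X}\le\int_t^{t+h}\|S_ju\|_{1/X}\,d\tau\le ChV_h$. Distinguishing whether $|Z|\le2^{-j}$ or not, we see that
\[
|v-v\circ\Phi|\le(2^j|Z|)^\beta\Big(|v|+|v\circ\Phi|+2^{-j}\sup_{|z|\le2^{-j}}|\nabla v(\cdot+z)|\Big).
\]
The last factor has $L^b$ norm at most $C\|v\|_b\le C2^{-j\theta}N_h$. Indeed $v=K*v$, where $K$ is the kernel of $S_{j+1}$, and $\sup_{|z|\le2^{-j}}|\nabla K(\cdot+z)|$ has $L^1$ norm at most $C2^j$. H\"older's inequality concludes this case.

\smallskip
\noindent{\it Case $1/2<\beta\le1$.} Now $q_1\ge1$. We write $u\otimes u=\sum_iG_i$ with $G_i=u_i\otimes S_iu+S_{i-1}u\otimes u_i$. If $\mathbb P$ denotes the Leray projection, then
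\begin{equation}\label{dtuj}
\partial_tu_j=-\sum_{i\ge j-2}P_j\mathbb P\diver G_i,\qquad\|G_i\|_{q_1}\le C2^{-i\theta}NV .
\end{equation}
Summing in $i$, and then over the dyadic pieces of $S_ju$, we get
\begin{equation}\label{dt}
\|\partial_tu_j\|_{q_1}+\|\partial_tS_ju\|_{q_1}\le C2^{j(1-\theta)}NV .
\end{equation}
By the Cauchy--Schwarz inequality in time,
\begin{equation}\label{Dh}
\|D_hu_j(\tau)\|_{q_1}+\|D_hS_ju(\tau)\|_{q_1}\le Ch2^{j(1-\theta)}N_hV_h,\qquad\tau\in[t,t+h].
\end{equation}
It remains to interpolate with $\|D_hu_j(t)\|_b\le2^{-j\theta}N_h$.

\smallskip
\noindent{\it Case $\beta=1+\gamma$, $0<\gamma<\theta$.} For $\tau\in(t,t+h)$ let $\tilde N(\tau)=N(\tau)+N(\tau+h)$, and define $\tilde V$ likewise. By \eqref{dtuj} and \eqref{Dh},
\[
\|D_hG_i(\tau)\|_{q_1}\le C2^{-i\theta}\tilde N\tilde V,\qquad\|D_hG_i(\tau)\|_{q_2}\le Ch2^{i(1-\theta)}N_hV_h\tilde V ,
\]
where $1/q_2=1/b+2X$. We may have $q_2<1$, but in $L^{q_2}$ we only use H\"older's inequality and sums of four terms. Interpolating,
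\[
\|D_hG_i(\tau)\|_{q_\beta}\le C2^{i(\gamma-\theta)}(hN_hV_h)^\gamma\tilde N^{1-\gamma}\tilde V .
\]
Since $q_\beta\ge1$, $\gamma<\theta$ and $D_h^2u_j(t)=\int_t^{t+h}D_h\partial_tu_j(\tau)\,d\tau$, formula \eqref{dtuj} yields
\[
\|D_h^2u_j(t)\|_{q_\beta}\le C2^{j(1+\gamma-\theta)}(hN_hV_h)^\gamma\int_t^{t+h}\tilde N^{1-\gamma}\tilde V\,d\tau .
\]
The integral is at most $ChN_h^{1-\gamma}V_h$, and \eqref{uj} follows.
\end{proof}

We turn to the pieces of the pressure. Estimate \eqref{RH} below replaces the Calder\'on--Zygmund inequality when $r=\infty$. It avoids the factor $j$ that one loses by estimating each $P_k\cR H_j$ through \eqref{LH}.

\begin{lemma}\label{l:pj}
Under the assumptions of Lemma \ref{l:uj}, if $2/b+\beta X\le1/r$, then
\begin{equation}\label{LH}
\|D_h^2L_j(t)\|_r+\|D_h^2H_j(t)\|_r\le C2^{-2j\theta}N_h^2\,(2^jhV_h)^\beta .
\end{equation}
If moreover $b=r=\infty$, $X=0$, $\beta>0$ and $V=\|u\|_{B^\delta_{\infty,\infty}}$ for some $\delta\in(0,1)$, then
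\begin{equation}\label{RH}
\|D_h^2\cR H_j(t)\|_\infty\le C2^{-2j\theta}N_h^2\,(2^jhV_h)^\beta .
\end{equation}
\end{lemma}

\begin{proof}
Set $\zeta=2^jhV_h$. For $i\le j+3$ we expand
\[
D_h^2(u_i\otimes u_j)(t)=D_h^2u_i(t)\otimes u_j(t+2h)+2D_hu_i(t)\otimes D_hu_j(t+h)+u_i(t)\otimes D_h^2u_j(t).
\]
We apply Lemma \ref{l:uj} with exponent $\beta$ to the second differences and with exponent $\beta/2$ to the first differences. This gives $\|D_h^2(u_i\otimes u_j)(t)\|_r\le C2^{-(i+j)\theta}N_h^2\zeta^\beta$. The same bound holds for $u_j\cdot\nabla u_i$, with an extra factor $2^i$. Summing in $i$ as after \eqref{dec}, we obtain \eqref{LH}.

To prove \eqref{RH}, let $\Phi=\Phi^j_{t,t+h}$. For $|i-j|\le3$, Lemma \ref{l:flow} and the definition of $V$ give
\[
\|u_i(t+h)\circ\Phi-u_i(t)\|_\infty\le C\min\big\{h2^{j(1-2\theta)}N_h^2,\,2^{-j\delta}V_h\big\}\le C2^{-j\theta}N_h\,2^{-j\delta/2}\zeta^{1/2},
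\]
and therefore
\begin{equation}\label{Hflow}
\|H_j(t+h)\circ\Phi-H_j(t)\|_\infty\le C2^{-2j\theta}N_h^2\,2^{-j\delta/2}\zeta^{1/2}.
\end{equation}
Let $\Gamma_k$ be the kernel of $P_k\cR$ on $\T^d$, so that $\|\Gamma_k\|_1\le C$ and $\|\nabla\Gamma_k\|_1\le C2^k$. As $\Phi$ preserves the measure,
\begin{align*}
P_k\cR D_hH_j(t,x)&=\int_{\T^d}\Gamma_k(x-\Phi(y)):\big(H_j(t+h,\Phi(y))-H_j(t,y)\big)\,dy\\
&\quad+\int_{\T^d}\big(\Gamma_k(x-\Phi(y))-\Gamma_k(x-y)\big):H_j(t,y)\,dy .
\end{align*}
The first integral is controlled by \eqref{Hflow}. In the second, the difference of the kernels has $L^1_y$ norm at most $C$. Differentiating along the flow, we see that this norm is also at most $\|\nabla\Gamma_k\|_1\int_t^{t+h}\|S_ju\|_\infty\,d\tau\le C2^{k-j}\zeta$. Hence it is at most $C(2^{k-j}\zeta)^{1/2}$. The same argument applies on $[t+h,t+2h]$, so for $0\le k\le j+5$
\[
\|P_k\cR D_h^2H_j(t)\|_\infty\le C2^{-2j\theta}N_h^2\,2^{(k-j)\delta/2}\zeta^{1/2}.
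\]
Write $\beta=\kappa/2+(1-\kappa)\beta'$ with $\kappa>0$ small and $\beta'\in(0,1+\theta)$. We take the geometric mean, with weights $\kappa$ and $1-\kappa$, of the last bound and of the one given by \eqref{LH} with exponent $\beta'$. The result is
\[
\|P_k\cR D_h^2H_j(t)\|_\infty\le C2^{-2j\theta}N_h^2\,2^{\kappa(k-j)\delta/2}\zeta^{\beta},
\]
and \eqref{RH} follows by summing over $k\le j+5$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Let $\sigma=n\theta-\alpha$. Since $X,Y\ge0$, the hypothesis on $u$ and \eqref{pspace} give $f_n\in L^s((0,T);E^\sigma_r)$. Of \eqref{XY} we will only need the inequalities
\begin{equation}\label{ineq}
\frac nb+\alpha X\le\frac1r,\qquad\frac na+\alpha Y\le\frac1s,
\end{equation}
so we may decrease $X$ and $Y$ as long as the pair stays admissible.

\smallskip
\noindent{\it Choice of the exponents.} We first replace $Y$ by $\min\{Y,1/a\}$, so that $1\le m\le2$. Next we arrange that
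\begin{equation}\label{small}
X<1,\qquad\text{and}\qquad X<1-1/b\quad\text{if }\alpha\ge1/2 .
\end{equation}
If $\alpha\ge1/2$, then $\min\{X,2/b\}<1-1/b$. For $n=1$ this is the assumption in $(iii)$. For $n=2$ it follows from
\[
\frac1b+\min\Big\{X,\frac2b\Big\}\le\frac2b+\frac X2\le\frac1r<1 .
\]
When $X>m/b$, conditions \eqref{A1} and \eqref{A3} hold strictly as soon as \eqref{A2} holds. So in that case we can lower $X$ to any value above $m/b$. Since $m/b\le2/b\le1$, this gives \eqref{small}, except when $X\ge m/b=1$. But then $\alpha<1/2$, $Y=0$ and \eqref{A2} is strict, so we can lower $X$ to a value slightly below $1$.

For small $\eps>0$ we set $\alpha_\pm=\alpha\pm\eps\in(0,1+\theta)$ and $X_\pm=\alpha X/\alpha_\pm$. If $X=0$ or \eqref{A3} is strict, we let $Y_\pm=Y$. Otherwise $0<Y<1/a$ and \eqref{A2} is strict, and we define $Y_\pm$ by requiring equality in \eqref{A3} for $(X_\pm,Y_\pm)$. For $\eps$ small, the pairs $(X_\pm,Y_\pm)$ are admissible, $Y_\pm\le1/a$, and $X_\pm$ satisfy \eqref{small}. Also $\alpha_+<1/2$ if $\alpha<1/2$. In both cases the three points $(X,Y)$, $(X_\pm,Y_\pm)$ lie on the graph of an affine function. Since $\alpha_\pm X_\pm=\alpha X$, it follows that
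\begin{equation}\label{mean}
\tfrac12(\alpha_+Y_++\alpha_-Y_-)=\alpha Y .
\end{equation}
By Proposition \ref{p:gain}, $V^\pm=\|u\|_{1/X_\pm}$ belongs to $L^{1/Y_\pm}(0,T)\subset L^2(0,T)$. If $r=\infty$, then $b=\infty$ and $X=0$, so \eqref{A2} and \eqref{A3} coincide and are both strict. In this case we take instead $V^\pm=\|u\|_{B^\delta_{\infty,\infty}}$, with $\delta$ given by the same proposition.

\smallskip
\noindent{\it Proof of $(i)$ and $(iii)$.} Write $f_n=\sum_jF_j$, where $F_j=u_j$ if $n=1$ and $F_j=L_j+\cR H_j$ if $n=2$. By Lemmas \ref{l:uj} and \ref{l:pj}, applied with $X_\pm$ and $\beta=\alpha_\pm$,
\[
\|D_h^2F_j(t)\|_{E^\sigma_r}\le C2^{j\sigma}2^{-jn\theta}N_h^n\,(2^jhV^\pm_h)^{\alpha_\pm}=Ch^\alpha N_h^n\,(2^jh)^{\pm\eps}(V_h^\pm)^{\alpha_\pm}.
\]
Here the operator $\cR$ is handled as follows. If $\sigma>0$, we use the uniform bound on $P_k\cR$ and $\sum_{k\le j+5}2^{k\sigma}\le C2^{j\sigma}$. If $\sigma=0$, we use the Calder\'on--Zygmund inequality for $r<\infty$ and \eqref{RH} for $r=\infty$. Summing in $j$ by means of \eqref{sum}, we arrive at
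\[
\|D_h^2f_n(t)\|_{E^\sigma_r}\le Ch^\alpha N_h^n\,(V_h^+)^{\alpha_+/2}(V_h^-)^{\alpha_-/2}.
\]
By H\"older's inequality in time, \eqref{avg}, \eqref{mean} and \eqref{ineq}, the right-hand side has $L^s(0,T-2h)$ norm at most $Ch^\alpha$.

\smallskip
\noindent{\it Proof of $(ii)$.} Let $V=\|u\|_{1/X}\in L^{1/Y}(0,T)$. By \eqref{small} we can use \eqref{dt}, and the product rule gives $\|\partial_tL_j\|_r+\|\partial_tH_j\|_r\le C2^{j(1-2\theta)}N^2V$. Since $2\theta>1$, we can sum over $j\ge k-5$ to get $\|P_k\partial_tp\|_r\le C2^{k(1-2\theta)}N^2V$. Finally $N^2V\in L^s(0,T)$ by \eqref{ineq}.
\end{proof}

\begin{remark}
Admissibility was used only to control $V^\pm$. If $u$ is known to be bounded and $r<\infty$, the proof works with $X_\pm=Y_\pm=0$. Hence every bounded solution in $L^{2s}((0,T);B^\theta_{2r,\infty})$ has $p\in B^{2\theta}_{s,\infty}((0,T);L^r)$, for all $\theta\in(0,1)$.
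\end{remark}

\begin{remark}\label{r:holder}
Let $x'=(x_1,x_2)$ and $v(x)=\chi(|x'|)|x'|^{\theta-1}(-x_2,x_1,0,\dots,0)$, where $\chi$ is a cutoff with small support, equal to $1$ near $0$. This is a steady $C^\theta$ solution on $\T^d$. For $t_0\in(0,T)$, the solution $u=e_1+v(x-(t-t_0)e_1)$ has $p(t,0)=c+|t-t_0|^{2\theta}/(2\theta)$ for $t$ near $t_0$. So the time exponent in Corollary \ref{c:main}$(ii)$ is optimal for every $\theta$ and $d$.
\end{remark}

\section{Optimality of the exponents}\label{sec:sharp}

In this section $\sigma=n\theta-\alpha\in[0,2)$, and $[f_n]$ is the seminorm \eqref{semi} with $E=E^\sigma_r$. Our examples are superpositions of rescaled copies of a single solution. Related superpositions were used to build singular flows in \cite{EPP}, and vortices carried by a steady flow appear in \cite{CF}.

We call \emph{block} a nonzero solution $w$ of the Euler equations on $[0,\infty)\times\R^d$ which is bounded in $C^\gamma$ for some $\gamma\in(\theta,1)$ and is supported, at all times, in a fixed closed cube contained in $(0,1)^d$. Its pressure $\pi=\cR(w\otimes w)$ is bounded and continuous with values in $L^2(\R^d)$. Since $\nabla\pi=0$ outside the cube, $\pi$ vanishes there. Testing the equation with the field $x$, we get $d\int\pi=-\int|w|^2$, so $\pi(t)=0$ if and only if $w(t)=0$. A block is \emph{steady} if it does not depend on time. It is \emph{periodic} if it is periodic in time and neither $w$ nor $\pi$ is constant in time. It is \emph{transient} if $w=0$ for $t\ge1$, and $w=e_1$ on $[0,t_0]\times B$ for some $t_0>0$ and some ball $B$.

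In dimension three, blocks are obtained from the following results by a translation and a rescaling $w(Lt,Lx)$.
\begin{itemize}
\item There is a nonzero steady solution in $C_c^\infty(\R^3)$ \cite{Ga}. This gives a steady block for every $\theta$.
\item For every $\gamma<1/5$ there is a nonzero solution in $C^\gamma(\R\times\R^3)$ with compact support in space-time \cite{IO}. Repeating it in time, we get a periodic block for $\theta<1/5$.
\item For every $\gamma<1/3$, a smooth solution on $[0,1]\times\overline{B_1}$ extends to a solution in $C^\gamma([0,\infty)\times\R^3)$ with compact support \cite[Theorems 1.6 and 1.7; see also Theorem 1.1 and Remark 1.2]{EPP}. Applied to the constant $e_1$, this gives a transient block for $\theta<1/3$.
\end{itemize}

In even dimension there are explicit smooth blocks. Let $J$ be an orthogonal matrix with $J^2=-\mathrm{Id}$. Let $\chi\ge0$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, and set
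\begin{equation}\label{vortex}
v(x)=\chi(|x|)Jx,\qquad\pi_l(x)=-\int_{|x|}^\infty\chi(y)^l\,y\,dy,\quad l=1,2 .
\end{equation}
Then $(v,\pi_2)$ is a steady solution. Suppose that a solution equals $\omega Jx$ in a ball $B_\rho$, with $\omega>0$. Let $z(t)=e^{\omega tJ}z_0$ with $|z_0|+2\ell<\rho$, and $\tilde v=Av((x-z(t))/\ell)$ with $A>0$. Then
\[
\partial_t\tilde v+\omega Jx\cdot\nabla\tilde v+\tilde v\cdot\nabla(\omega Jx)=2\omega J\tilde v,
\]
which is a radial field centered at $z(t)$. Hence we get a new solution by adding
\begin{equation}\label{insert}
Av\Big(\frac{x-z(t)}\ell\Big)\ \text{ to the velocity},\qquad\big(A^2\pi_2+2\omega\ell A\pi_1\big)\Big(\frac{x-z(t)}\ell\Big)\ \text{ to the pressure}.
\end{equation}
Starting from $v$ and taking $z_0\neq0$, we see that in even dimension steady and periodic blocks exist for all $\theta$.

We will estimate Besov norms as follows. Let $v_i$ be functions on $\T^d$, supported in sets of measure at most $C\mu_i$, with $|v_i|\le CA_i$ and $[v_i]_{C^\gamma}\le CA_i\rho_i^{-\gamma}$. Then $\|v_i(\cdot-z)-v_i\|_b\le CA_i\mu_i^{1/b}\min\{1,|z|/\rho_i\}^\gamma$. If $\rho_i\le1$ and any two of the $\rho_i$ differ by a factor of at least $2$, summing two geometric series gives
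\begin{equation}\label{lac}
\Big\|\sum_iv_i\Big\|_{B^\theta_{b,\infty}}\le C\sup_iA_i\rho_i^{-\theta}\mu_i^{1/b}.
\end{equation}

Let $w$ be a block, $A,\rho>0$, and let $Q\subset(0,1)^d$ be a cube of volume $\mu$ whose side is a multiple of $3\rho$. We divide $Q$ into cubes of side $3\rho$. In each of them we put a spatial translate of $Aw(At/\rho,x/\rho)$, in the corner cube of side $\rho$ where all the coordinates are largest. The sum $W$ of these copies is a solution, which we call an \emph{array}. We set $\tau=\rho/A$ if $w$ is transient and $\tau=T$ otherwise. By \eqref{lac},
\begin{equation}\label{size}
\|W\|_{L^a(B^\theta_{b,\infty})}\le C\eta,\qquad\text{where}\quad\eta:=A\rho^{-\theta}\mu^{1/b}\tau^{1/a}.
\end{equation}

\begin{lemma}\label{l:lower}
Let $u$ solve \eqref{E} and let $W$ be an array. There is $c>0$, depending only on the block, the exponents and $T$, such that the following holds when $\rho/A\le c$.
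\begin{itemize}
\item[$(a)$] If the block is periodic or transient and $u=W$ in $(0,T)\times Q$, then $[f_n]\ge c\,\eta^n(A\mu^X\tau^Y)^\alpha$.
\item[$(b)$] If $U>0$, $\rho/U\le c$, and $u(t,x+Ute_1)=Ue_1+W(t,x)$ for $x\in Q$ and $0<t<\min\{T,\tau+2\rho/U\}$, then $[f_n]\ge c\,\eta^n(U\mu^X\tau^Y)^\alpha$.
\end{itemize}
\end{lemma}

\begin{proof}
For smooth $\psi$ let $\|\psi\|_*=\|\psi\|_{r'}+\rho^2\|\Delta\psi\|_{r'}$, with $r'$ conjugate to $r$. We have
\begin{equation}\label{dual}
\rho^2|\langle F,\Delta\psi\rangle|\le C\rho^\sigma\|F\|_{E^\sigma_r}\|\psi\|_* .
\end{equation}
For $\sigma=0$ this is H\"older's inequality. For $\sigma>0$ it follows by summing the bounds $\rho^2|\langle P_kF,\Delta\psi\rangle|\le C\min\{1,(2^k\rho)^2\}\|P_kF\|_r\|\psi\|_*$. Note that in both $(a)$ and $(b)$ the pressure of $u$ on the (moving) cube is that of the array up to a function of time, and that constants vanish when tested against $\Delta\psi$.

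Let $w^1=w$ and $w^2=\pi$. In case $(a)$, $w^n$ is bounded and not constant in time, so $D^2_{h_0}w^n\not\equiv0$ for some $h_0>0$. A nonzero compactly supported function is not harmonic. Hence there are $\phi\in C_c^\infty((0,1)^d)$ and an interval $I$ such that $\langle D^2_{h_0}w^n(t),\Delta\phi\rangle\ge1$ for $t\in I$. Let $\psi$ be the sum of the translates of $\phi(x/\rho)$ corresponding to the copies in $W$, and let $h=h_0\rho/A$. Then $\|\psi\|_*\le C\mu^{1/r'}$, and
\begin{equation}\label{test}
\rho^2\langle D_h^2f_n(t),\Delta\psi\rangle\ge cA^n\mu
\end{equation}
on a subset of $(0,T-2h)$ of measure at least $c\tau$. By \eqref{dual},
\[
[f_n]\ge ch^{-\alpha}\rho^{-\sigma}A^n\mu^{1/r}\tau^{1/s}=c\,\eta^n\Big(\frac\rho h\,\mu^X\tau^Y\Big)^\alpha .
\]

In case $(b)$ we choose $\phi$ and $I$ with $\langle w^n(t),\Delta\phi\rangle\ge1$ on $I$. We take $h=\rho/U$, and at time $t$ we translate $\psi$ by $Ute_1$. At the times $t+h$ and $t+2h$ the copies have moved by $\rho e_1$ and $2\rho e_1$, so $f_n$ is constant on the support of $\psi$. Thus $\langle D_h^2f_n(t),\Delta\psi\rangle=\langle f_n(t),\Delta\psi\rangle$. So \eqref{test} holds again, and we conclude as before.
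\end{proof}

\begin{proof}[Proof of Theorem \ref{t:sharp}]
Fix disjoint open cubes $Q_k\subset(0,1)^d$, $k\ge1$. For each $k$ we set $\eps=4^{-k}$ and construct a solution $W_k$, supported in $Q_k$ together with its pressure, with $\|W_k\|_{L^a(B^\theta_{b,\infty})}\le C\sqrt\eps$. The series $\sum_kW_k$ converges in $L^a(B^\theta_{b,\infty})\subset L^2_{t,x}$, so both
\[
u^{(0)}=\sum_kW_k\qquad\text{and}\qquad u^{(1)}(t,x)=e_1+u^{(0)}(t,x-te_1)
\]
are solutions in the required class. In each case $W_k$ depends on a free parameter, and yields a lower bound for $[f_n]$ which is unbounded in that parameter. We choose the parameter so that the bound exceeds $k$, which gives $[f_n]=\infty$. In the first two steps $W_k$ is an array, $A$ is determined by $\eta=\eps$, and $\rho\to0$. The symbol $\sim$ allows constants depending on $k$.

\smallskip
\noindent{\it Proof of $(i)$.} We use a transient block. Then $A=\rho/\tau$, and $\eta=\eps$ reads $\rho^{1-\theta}\mu^{1/b}=\eps\tau^{1-1/a}$. Hence $\tau\to0$ and
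\[
A\mu^X\tau^Y\sim\rho^{1-(1-\theta)m}\mu^{X-m/b}.
\]
If \eqref{A2} fails, this diverges for $Q=Q_k$. If \eqref{A3} fails, it diverges for $\mu=(3\rho)^d$. In both cases we apply Lemma \ref{l:lower}$(a)$ to $u^{(0)}$. If $Y<0$, we take $Q=Q_k$, so that $\mu^X\tau^Y\to\infty$, and we apply Lemma \ref{l:lower}$(b)$ to $u^{(1)}$ with $U=1$.

\smallskip
\noindent{\it Proof of $(ii)$ and $(iii)$.} We take $\mu=(3\rho)^d$, with a steady block for $(ii)$ and a periodic one for $(iii)$. Then $\tau=T$, $A\sim\rho^{\theta-d/b}$ and $\rho/A\to0$. In case $(ii)$, $\mu^X\to\infty$ and we apply Lemma \ref{l:lower}$(b)$ to $u^{(1)}$. In case $(iii)$, $A\mu^X\sim\rho^{\theta-d/b+dX}\to\infty$ and we apply Lemma \ref{l:lower}$(a)$ to $u^{(0)}$.

\smallskip
\noindent{\it Proof of $(iv)$.} Here $\theta=3/b+1/a$, so $a>3$. Let $w$ be a transient block and $M$ a large integer. Set $A_i=\eps/i$ for $1\le i\le M$, $A_{M+1}=\eps$, $U_0=0$ and $U_i=A_1+\dots+A_i$. We define
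\[
W_k=\sum_{i=1}^{M+1}w_i,\qquad w_i(t,x)=A_i\,w\Big(\frac{A_it}{\rho_i},\frac{x-x_i-U_{i-1}te_1}{\rho_i}\Big),
\]
where $w_1$ is supported in $Q_k$ and the other $x_i,\rho_i$ are chosen inductively. Suppose that $w_1+\dots+w_i$ is a solution which equals $U_ie_1$ on a cylinder $[0,t_i]\times B^i$. For $x_{i+1}\in B^i$ and $\rho_{i+1}\le\rho_i/2$ small enough, $w_{i+1}$ is supported in $[0,t_i)\times B^i$. By Galilean invariance $w_1+\dots+w_{i+1}$ is a solution, and it equals $U_{i+1}e_1$ on a smaller cylinder of the same form.

By \eqref{lac}, $\|W_k(t)\|_{B^\theta_{b,\infty}}\le C\max\{A_i\rho_i^{-1/a}:t<\rho_i/A_i\}$. For $a<\infty$ we deduce
\[
\|W_k\|_{L^a(B^\theta_{b,\infty})}\le C\Big(\sum_iA_i^{a-1}\Big)^{1/a}\le C\eps^{1-1/a},
\]
with $C$ independent of $M$, and the final bound also holds for $a=\infty$. The last term $w_{M+1}$ is an array with one copy, moving with speed $U_M\ge\eps\log M$, and it has $\eta\ge\eps^{1-1/a}$. If $\rho_{M+1}$ is small enough, Lemma \ref{l:lower}$(b)$ applies to $u^{(0)}$. It gives $[f_n]\ge c\,\eps^{n}(\eps\log M)^\alpha$, which is unbounded in $M$.

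\smallskip
\noindent{\it Proof of $(v)$.} Here $\sigma=0$, $r<\infty$ and $dX=d/b-\theta>0$. For $1\le i\le M$ let $\rho_i=K^{-i}$ and $U_i=\eps\rho_i^{-dX}$. We take $K\geq2$ so large that $U_{i+1}\ge2U_i$ and that $Q_k$ contains disjoint closed balls $\overline B_{2\rho_i}(x_i)$. With $v$ as in \eqref{vortex}, the field $\sum_iU_iv((x-x_i)/\rho_i)$ is a steady solution which rotates rigidly in each $B_{\rho_i}(x_i)$. For $h>0$ small, depending on $M$ and $k$, we set
\[
\ell_i=hU_i/20,\qquad A_i=\eps\,\ell_i^\theta\rho_i^{-d/b}.
\]
At each point $z_0\in100\ell_i\Z^d$ with $\rho_i/2<|z_0-x_i|<3\rho_i/4$ we insert the vortex \eqref{insert}, with parameters $A_i$ and $\ell_i$, rotating about $x_i$. This defines $W_k$. Applying \eqref{lac} separately to the large and to the small vortices, we get $\|W_k(t)\|_{B^\theta_{b,\infty}}\le C\eps$ for all $t$.

In the times $h$ and $2h$, the centers of the small vortices move rigidly, each by a distance between $9\ell_i$ and $30\ell_i$. So the balls of radius $2\ell_i$ that they occupy at time $t$ meet no small vortex at the times $t+h$ and $t+2h$. On these balls $D_h^2f_n(t)$ is therefore given by \eqref{insert}. Since $\pi_1$ and $\pi_2$ have the same sign, the solution $u^{(0)}$ satisfies, for all $t$,
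\[
\|D_h^2f_n(t)\|_r^r\ge c\sum_{i=1}^MA_i^{nr}\rho_i^d=c\sum_{i=1}^M\eps^{nr}\big(\ell_i\rho_i^{dX}\big)^{\alpha r}=cM\eps^{nr}\Big(\frac{\eps h}{20}\Big)^{\alpha r}.
\]
Thus $[f_n]\ge c\,\eps^{n+\alpha}M^{1/r}$, which is unbounded in $M$.
\end{proof}

\begin{remark}[Cases left open]\label{r:open}
We have proved that the conditions $Y\ge0$, \eqref{A2} and \eqref{A3} are necessary only for $d=3$ and $\theta<1/3$, and we do not know whether they can be relaxed for $\theta\ge1/3$. The restrictions on $d$ and $\theta$ in Theorem \ref{t:sharp}$(i)$--$(iii)$ serve only to provide a block. For instance, $(iii)$ holds whenever a periodic block exists. Among the boundary points of the admissible set which are not admissible, only those in $(iv)$ and $(v)$ are decided. Finally, we do not know whether the additional assumption in Theorem \ref{t:main}$(iii)$ is needed.
\end{remark}

\begin{proof}[Proof of Corollary \ref{c:main}]
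Part $(i)$ is Theorem \ref{t:main}$(i)$ with $\alpha=2\theta$ and $(X,Y)=(1/b,1/a)$.

For $(ii)$ we take $a=b=s=r=\infty$, so that $(X,Y)=(0,0)$ is admissible for every $\alpha$. Then $p\in B^{2\theta}_{\infty,\infty}(L^\infty)$, and $p\in L^\infty(B^{2\theta}_{\infty,\infty})$ by \eqref{pspace}. This settles the case $\theta\le1/2$. If $\theta>1/2$, the same two bounds show that $\partial_tp$ is $C^{2\theta-1}$ in time and that $\nabla p$ is $C^{2\theta-1}$ in space. By Theorem \ref{t:main}$(ii)$, $\partial_tp$ is $C^{2\theta-1}$ in space. By Theorem \ref{t:main}$(i)$ with $\alpha=2\theta-1$, and since $B^1_{\infty,1}\subset C^1$, $\nabla p$ is $C^{2\theta-1}$ in time.

In $(iii)$ we have $a=2s$, $b=2r$ and $X=Y=0$, and \eqref{A3} reads $2\theta\ge d/r+1/s$. If this inequality is strict, the pair is admissible, and we apply Proposition \ref{p:gain} and Theorem \ref{t:main}$(i)$. The negative statement follows from Theorem \ref{t:sharp}$(i)$ and $(iv)$.
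\end{proof}

\begin{thebibliography}{99}

\bibitem{Ch} M.-Y. Chang, \emph{A H\"older estimate for the trajectories of the Navier--Stokes equations}, arXiv:2605.22006.

\bibitem{CD} M. Colombo and L. De Rosa, \emph{Regularity in time of H\"older solutions of Euler and hypodissipative Navier--Stokes equations}, SIAM J. Math. Anal. \textbf{52} (2020), 221--238.

\bibitem{CDF} M. Colombo, L. De Rosa and L. Forcella, \emph{Regularity results for rough solutions of the incompressible Euler equations via interpolation methods}, Nonlinearity \textbf{33} (2020); arXiv:1910.00902.

\bibitem{CET} P. Constantin, W. E and E. S. Titi, \emph{Onsager's conjecture on the energy conservation for solutions of Euler's equation}, Comm. Math. Phys. \textbf{165} (1994), 207--209.

\bibitem{CF} N. Crouseilles and E. Faou, \emph{Quasi-periodic solutions of the 2D Euler equation}, Asymptot. Anal. \textbf{81} (2013), 31--34.

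\bibitem{DLS} L. De Rosa, M. Latocca and G. Stefani, \emph{Full double H\"older regularity of the pressure in bounded domains}, Int. Math. Res. Not. (2024), no. 3, 2511--2560.

\bibitem{EPP} A. Enciso, J. Pe\~nafiel-Tom\'as and D. Peralta-Salas, \emph{An extension theorem for weak solutions of the 3d incompressible Euler equations and applications to singular flows}, Forum Math. Pi \textbf{13} (2025). Statements are numbered as in arXiv:2404.08115.

\bibitem{Ga} A. V. Gavrilov, \emph{A steady Euler flow with compact support}, Geom. Funct. Anal. \textbf{29} (2019), 190--197.

\bibitem{Is} P. Isett, \emph{Regularity in time along the coarse scale flow for the incompressible Euler equations}, Trans. Amer. Math. Soc. \textbf{376} (2023); arXiv:1307.0565.

\bibitem{IO} P. Isett and S.-J. Oh, \emph{On nonperiodic Euler flows with H\"older regularity}, Arch. Ration. Mech. Anal. \textbf{221} (2016), 725--804.

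\bibitem{LZ} D. Li and X. Zhang, \emph{A regularity upgrade of pressure}, arXiv:2106.11852.

\bibitem{ST} H.-J. Schmeisser and H. Triebel, \emph{Topics in Fourier analysis and function spaces}, Wiley, Chichester, 1987.

\end{thebibliography}

\end{document}
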